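# Isospin-violating strong decays of $D_{s0}^*(2317)$ and $B_{s0}^*(5700)$: photon exchange and an optimal bound on the widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a formula for the one-pion widths of $D_{s0}^*(2317)$ and $B_{s0}^*(5700)$ that holds, to leading order in isospin breaking, for any mixture of quark–antiquark, tetraquark and molecular components. We assume that the strong forces have a finite range and that a Hermitian Hamiltonian governs the region inside it. We obtain three results. (1) Photon exchange between $B^-$ and $K^+$ is a leading-order decay mechanism that current predictions omit. In a unitarized chiral model it raises the $B_{s0}^*$ width by a factor of about 1.5, and the ratio of the bottom and charm widths from 0.5 to 0.84. (2) Isospin-symmetric observables and the strength of isospin breaking confine the width to an explicit interval, every point of which can be attained. For hadronic values of the inputs and a nonresonant isovector phase shift, both widths are below 1 MeV whatever the structure of the states. (3) Compact tetraquarks and molecules obey the same relation between the width and the isovector time delay, so the width alone does not measure the size of the state.

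## I. Introduction

The scalar meson $D_{s0}^*(2317)$ lies below the $DK$ threshold, and its only strong decay, to $D_s\pi^0$, violates isospin. Its width is below 3.8 MeV [1]. The LHCb Collaboration has recently found the natural candidate for its bottom partner in the $B_s\pi^0$ spectrum, with a mass of $5698.9\pm1.5\pm0.6$ MeV and a width below 9.8 MeV [2]. We take this state to be $B_{s0}^*$.

Gutsche, Ivanov, Körner and Lyubovitskij [3] treated both states as tetraquarks with a free isosinglet–isotriplet mixing angle $\delta$ and a free size parameter $\Lambda$. With $\sin\delta=0.012$ they found widths that fall from 40–50 keV to 3–6 keV as $\Lambda$ grows from 1 to 2 GeV. They suggested that the width could distinguish a compact state from an extended one.

In hadronic descriptions the decay is driven by $\pi^0$–$\eta$ mixing [4] and by the mass differences of charged and neutral mesons [5,6]. Local electromagnetic terms were added in Ref. [7]. Chiral amplitudes constrained by lattice QCD give about 130 keV for $D_{s0}^*$ [8,9]. For the newly observed state, Albaladejo *et al.* [10] obtain $82.5^{+12.3}_{-10.3}$ keV at next-to-leading order, and 34–40 keV in a model with a bare $b\bar s$ state. Sánchez-Illana *et al.* [11] obtain $53\pm10$ keV for a pure molecule. Achasov and Shestakov [12] described the charm decay by unitary mixing with an isovector amplitude. Published charm widths range from a few keV to more than 200 keV [13].

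Two things are missing from this work. First, $B_{s0}^*$ couples to a pair of charged mesons, whose Coulomb energy is comparable to the threshold splitting. References [10,11] do not include photon exchange, and we know of no calculation of this width that does. Second, each number belongs to one model, and it is not known which widths are possible in general.

In this paper we address both points. We use the $P$ matrix of Jaffe and Low [14], the separation into internal and external isospin mixing that Robson introduced for nuclear analogue resonances [15], and the Wigner–Smith relation between dwell time and phase shift [16]. Photon exchange in kaon loops has been studied for $a_0$–$f_0$ mixing [17]. To our knowledge, its evaluation for the present decays and the bounds (19) and (20) are new.

## II. Formalism

Let $X$ be the scalar state with flavor $Q\bar s$, $Q=c,b$, and mass $M_X$. Write $H=Q\bar q$ and $H_s=Q\bar s$ for the pseudoscalar mesons. The $HK$ channel containing $u\bar u$ is $D^0K^+$ or $B^-K^+$, and the one containing $d\bar d$ is $D^+K^0$ or $\bar B^0K^0$. Calling them $|u\rangle$ and $|d\rangle$, we use the $S$-wave basis

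$$
I=0:\ \frac{|u\rangle+|d\rangle}{\sqrt2},\ H_s\eta_8;\qquad I=1:\ \frac{|u\rangle-|d\rangle}{\sqrt2},\ H_s\pi_3,
$$

with $\pi_3=(u\bar u-d\bar d)/\sqrt2$ and $\eta_8=(u\bar u+d\bar d-2s\bar s)/\sqrt6$.

In a channel $a=K,\eta,\pi$ the total energy is $E=E_a+\omega_a$, where $E_a^2=M_a^2+p_a^2$ for the heavy meson and $\omega_a^2=m_a^2+p_a^2$ for the light one. Differentiation gives

$$
dp_a^2=2\mu_a\Big[dE-\frac{M_a}{E_a}dM_a-\frac{m_a}{\omega_a}dm_a\Big],\qquad \mu_a=\frac{E_a\omega_a}{E}. \tag{1}
$$

At $E=M_X$ we write $p_K=i\gamma$, $p_\eta=i\kappa$ and $p_\pi=k$. A prime denotes $\partial/\partial r$ and a dot denotes $\partial/\partial E$.

Our first assumption is that beyond a radius $R$ only these four channels matter and the strong forces vanish. The vector $\psi$ of radial functions then obeys

$$
\psi''+[p^2(E)+\lambda U(r)]\psi=0\quad(r>R),\qquad \psi'(R)=P(E,\lambda)\,\psi(R), \tag{2}
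$$

where $P$ is real and symmetric for real $E$. The parameter $\lambda$ counts terms that change isospin and is set to 1 at the end. Perturbations that preserve isospin affect the width only at higher order.

Our second assumption is that the core $r<R$ has an energy-independent, real symmetric Hamiltonian $h+\lambda h_1$:

$$
P(E,\lambda)=P_0+b^T(E-h-\lambda h_1)^{-1}b . \tag{3}
$$

The subtraction constant $P_0$, the couplings $b$ and $h$ conserve isospin, while $h_1$ connects $I=0$ with $I=1$. The core may contain any number of quark–antiquark, diquark–antidiquark or two-meson states. We choose $R$ so that $P$ is regular at $M_X$.

Four mechanisms now contribute to the decay. Mechanism I is the splitting of the thresholds. By Eq. (1) it raises $|d\rangle$ relative to $|u\rangle$ by the energy

$$
\Delta=\frac{M_H}{M_X-\omega_K}\,\delta M_H+\frac{m_K}{\omega_K}\,\delta m_K , \tag{4}
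$$

where $\delta M_H$ and $\delta m_K$ are the $d-u$ meson mass differences.

Mechanism II is photon exchange. It raises $|d\rangle$ relative to $|u\rangle$ by the difference $V_C(r)$ of their electrostatic energies. At large distances $V_C=\alpha/r$ for bottom. For charm it vanishes exponentially, since each channel contains a neutral meson. We neglect transverse photons, which are suppressed by the meson velocities.

Mechanism III is the mixing $\pi^0=\pi_3+\varepsilon\eta_8$, with $\varepsilon=0.012$ [3,18]. The matrix of squared momenta is diagonal in the physical fields. Rotating it to the isospin basis gives the nonzero entries of the symmetric matrix $U$:

$$
U_{K(I=1),\,K(I=0)}=\mu_K[\Delta+V_C(r)],\qquad U_{\pi\eta}=\varepsilon\,(k^2+\kappa^2). \tag{5}
$$

Mechanism IV is the mixing $h_1$ in the core. The mixing of tetraquark currents in Ref. [3] belongs here.

At $\lambda=0$ there are two real solutions at $E=M_X$. One is the isoscalar bound state $\phi$, taken to be nondegenerate. The other is the isovector scattering state $\chi$, with $H_s\pi$ phase shift $\delta_\pi$. For $r>R$,

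$$
\begin{aligned}
\phi_K&=C_Ke^{-\gamma r},&\phi_\eta&=C_\eta e^{-\kappa r},\\
\chi_K&=Be^{-\gamma r},&\chi_\pi&=\sqrt{2/k}\,\sin(kr+\delta_\pi).
\end{aligned}\tag{6}
$$

We normalize $\phi$ by $Z_K+Z_\eta+Z_{\rm in}=1$, where

$$
Z_K=\frac{\mu_K}{\gamma}\phi_K^2(R),\qquad Z_\eta=\frac{\mu_\eta}{\kappa}\phi_\eta^2(R),\qquad Z_{\rm in}=-\phi^T\dot P\phi\,\big|_R . \tag{7}
$$

The first two weights equal $2\mu_a\int_R^\infty\phi_a^2\,dr$. The constants $C_K$ and $C_\eta$ are the pole couplings of $X$.

The constant $B$ is also an on-shell quantity. The isovector $HK$ amplitude $f$, continued to $E=M_X$, is defined by the solution $\psi_K=\sinh(\gamma r)/\gamma+fe^{-\gamma r}$, $\psi_\pi=te^{ikr}$. Its Wronskians with $\psi^*$ and with $\chi$ vanish because $P$ is real and symmetric. They give ${\rm Im}f=k|t|^2$ and $B=\sqrt{2k}\,te^{-i\delta_\pi}$, so that

$$
B^2=2\,{\rm Im}f . \tag{8}
$$

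We now calculate the width. For small $\lambda$ the bound state becomes an outgoing-wave solution $\psi=\phi+\lambda\psi_1+\dots$. Its energy has no first-order shift, because the perturbation changes isospin. The isovector function $\psi_1$ obeys

$$
\psi_1''+p^2\psi_1=-U\phi,\qquad \psi_1'(R)=P\psi_1(R)+(\partial_\lambda P)\phi(R), \tag{9}
$$

and its pion component tends to $ae^{ikr}$.

The Wronskian $\chi^T\psi_1'-\chi'^T\psi_1$ has derivative $-\chi^TU\phi$. It equals $\chi^T(\partial_\lambda P)\phi$ at $R$ and $-\sqrt{2k}\,ae^{-i\delta_\pi}$ at infinity. Hence

$$
\sqrt{2k}\,ae^{-i\delta_\pi}=\mathcal A\equiv\int_R^\infty\chi^TU\phi\,dr-\chi^T(\partial_\lambda P)\phi\,\big|_R . \tag{10}
$$

Next we integrate the derivative of ${\rm Im}\,\psi^\dagger\psi'$ using Eqs. (1) and (2). At order $\lambda^2$ this gives $\lambda^2k|a|^2=-(Z_K+Z_\eta+Z_{\rm in})\,{\rm Im}E$. Since $\Gamma=-2\,{\rm Im}E$, we obtain

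$$
\Gamma(X\to H_s\pi^0)=\mathcal A^2=(\mathcal A_{\rm I}+\mathcal A_{\rm II}+\mathcal A_{\rm III}+\mathcal A_{\rm IV})^2 . \tag{11}
$$

The integrals in Eq. (10) are elementary. With $\theta=kR+\delta_\pi$,

$$
\begin{aligned}
\mathcal A_{\rm I}+\mathcal A_{\rm II}&=W\,\frac{\mu_K}{\gamma}\,C_KB\,e^{-2\gamma R},\qquad W=\frac{\Delta+\Delta_C}{2},\\
\mathcal A_{\rm III}&=\varepsilon\,C_\eta e^{-\kappa R}\sqrt{2/k}\,(\kappa\sin\theta+k\cos\theta),\\
\mathcal A_{\rm IV}&=-\chi^T(\partial_\lambda P)\phi\,\big|_R,
\end{aligned}\tag{12}
$$

where

$$
\Delta_C=2\gamma\int_R^\infty e^{-2\gamma(r-R)}\,V_C(r)\,dr . \tag{13}
$$

Thus $\mathcal A_{\rm II}/\mathcal A_{\rm I}=\Delta_C/\Delta$, independently of all strong couplings. For bottom this ratio is positive, so the two amplitudes always add.

Equations (11) and (12) need only a real symmetric $P$ that is analytic near $M_X$. We now use Eq. (3) to control $\mathcal A_{\rm IV}$, the one term not fixed by on-shell data. The core parts of the two solutions are $\hat\phi=(M_X-h)^{-1}b\,\phi(R)$ and $\hat\chi=(M_X-h)^{-1}b\,\chi(R)$. Differentiating Eq. (3), we find

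$$
Z_{\rm in}=\|\hat\phi\|^2,\qquad \tau_{\rm in}\equiv-\chi^T\dot P\chi\,\big|_R=\|\hat\chi\|^2,\qquad \mathcal A_{\rm IV}=-\langle\hat\chi|h_1|\hat\phi\rangle . \tag{14}
$$

Here $\tau_{\rm in}$ is the time that a scattered $H_s\pi$ pair spends in the core. The time spent in the external $HK$ cloud is $\tau_K=(\mu_K/\gamma)B^2e^{-2\gamma R}$.

The energy derivative of $\chi'=P\chi$ gives $\tau_{\rm in}=\chi'^T\dot\chi-\chi^T\dot\chi'$ at $R$. By Eq. (6), the pion component contributes $2\dot\theta-(\dot k/k)\sin2\theta$ and the kaon component contributes $\dot\gamma\chi_K^2(R)$. Equation (1) gives $\dot k=\mu_\pi/k$ and $\dot\gamma=-\mu_K/\gamma$. Therefore

$$
\tau\equiv\tau_{\rm in}+\tau_K=2\dot\delta_\pi+\frac{\mu_\pi}{k}\Big(2R-\frac{\sin2\theta}{k}\Big). \tag{15}
$$

Let $w$ bound the root-mean-square isospin-breaking energy in the core, $\|h_1\hat\phi\|\le w\|\hat\phi\|$. The Cauchy–Schwarz inequality gives

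$$
|\mathcal A_{\rm IV}|\le\mathcal C\equiv w\sqrt{(1-Z_K-Z_\eta)(\tau-\tau_K)} . \tag{16}
$$

The external terms in Eq. (12) have the magnitudes

$$
|\mathcal A_{\rm I}+\mathcal A_{\rm II}|=|W|\sqrt{Z_K\tau_K},\qquad |\mathcal A_{\rm III}|=\sqrt{Z_\eta\Gamma_\eta}, \tag{17}
$$

where

$$
\Gamma_\eta=\frac{2\varepsilon^2\kappa}{k\mu_\eta}(\kappa\sin\theta+k\cos\theta)^2\le\frac{2\varepsilon^2\kappa(k^2+\kappa^2)}{k\mu_\eta}. \tag{18}
$$

Writing $\mathcal A_{\rm ext}=\mathcal A_{\rm I}+\mathcal A_{\rm II}+\mathcal A_{\rm III}$, we arrive at

$$
\max\{0,\,|\mathcal A_{\rm ext}|-\mathcal C\}\le\sqrt\Gamma\le|\mathcal A_{\rm ext}|+\mathcal C . \tag{19}
$$

This interval cannot be narrowed. If $\mathcal C=0$ it is a single point. Otherwise take, for $-1\le\xi\le1$,

$$
h_1=\xi w\,\frac{|\hat\chi\rangle\langle\hat\phi|+|\hat\phi\rangle\langle\hat\chi|}{\sqrt{Z_{\rm in}\tau_{\rm in}}}.
$$

Since $\hat\phi$ and $\hat\chi$ are orthogonal, this operator has norm $|\xi|w$. It leaves every isospin-symmetric observable unchanged and gives $\mathcal A_{\rm IV}=-\xi\,\mathcal C$. Every point of the interval is therefore attained.

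We can also eliminate the composition of $X$. Add the magnitudes (16) and (17), and apply the Cauchy–Schwarz inequality again with $Z_K+Z_\eta+Z_{\rm in}=1$. The result is

$$
\Gamma\le W^2\tau_K+w^2\tau_{\rm in}+\Gamma_\eta\le\max(w^2,W^2)\,\tau+\Gamma_\eta . \tag{20}
$$

The first inequality becomes an equality when the amplitudes have a common sign, Eq. (16) is saturated, and $Z_K:Z_{\rm in}:Z_\eta=W^2\tau_K:w^2\tau_{\rm in}:\Gamma_\eta$. One isoscalar level in Eq. (3) suffices to realize these weights. Its coupling fixes $Z_{\rm in}$, and $P_0$ is then chosen so that $\phi'(R)=P\phi(R)$.

For central values we need $V_C$ at short distances and a model of $P$. We use vector-meson dominance, $F_V=m_V^2/(m_V^2+\mathbf q^2)$, as in studies of heavy-meson mass splittings [19]. The charge form factors are $e_QF_Q-e_qF_\rho$ for $H$ and $e_qF_\rho+F_\phi/3$ for $K$. Here $F_Q$ contains the $J/\psi$ or $\Upsilon$ mass, denoted $m_{Q\bar Q}$. The $d-u$ difference of their products gives

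$$
V_C(\mathbf q)=\frac{4\pi\alpha}{3\mathbf q^2}\,F_\rho\,(F_\rho+F_\phi-3e_QF_Q). \tag{21}
$$

For pole masses $x$ and $y$, the Fourier transform of $4\pi F_xF_y/\mathbf q^2$ is

$$
\frac{y^2(1-e^{-xr})-x^2(1-e^{-yr})}{(y^2-x^2)\,r},
$$

which tends to $xy/(x+y)$ at the origin. For $R\to0$, Eq. (13) then becomes

$$
\begin{aligned}
\Delta_C&=\frac{2\alpha\gamma}{3}\big[J(m_\rho,m_\rho)+J(m_\rho,m_\phi)-3e_QJ(m_\rho,m_{Q\bar Q})\big],\\
J(x,y)&=\frac{y^2\ln(1+x/2\gamma)-x^2\ln(1+y/2\gamma)}{y^2-x^2},
\end{aligned}\tag{22}
$$

with $J(x,x)$ defined as the limit.

For $P$ we take the unitarized leading-order chiral interaction [20] in its contact form:

$$
R\to0,\qquad P=-v^{-1}-L_0,\qquad v_{ab}=\frac{c_{ab}\,(s-u)_{ab}}{32\pi F^2E}. \tag{23}
$$

Here $F$ is the meson decay constant, and the $S$-wave projection is

$$
(s-u)_{ab}=(2E-\omega_a-\omega_b)(\omega_a+\omega_b)+p_a^2+p_b^2 .
$$

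With our phases the nonzero coefficients are $c_{KK}=-2$ and $c_{K\eta}=\sqrt3$ for $I=0$, and $c_{K\pi}=1$ for $I=1$. We keep $P$ isospin symmetric, so $\mathcal A_{\rm IV}=0$ in this model. It need not have the form (3), since only Eqs. (11) and (12) are used.

The boundary condition reads $\psi(0)=-v[\psi'(0)+L_0\psi(0)]$. Put $L_K=L_0-\gamma$ and $L_\eta=L_0-\kappa$. For the bound state it gives

$$
1+v_{KK}L_K-v_{K\eta}^2L_KL_\eta=0,\qquad C_\eta=-v_{K\eta}L_KC_K . \tag{24}
$$

The root with $L_K>0$ fixes $L_0$ from the measured mass. Equation (7) gives

$$
C_K^{-2}=\frac{\mu_K}{\gamma}+L_K^2\Big[\frac{\mu_\eta}{\kappa}v_{K\eta}^2-\dot v_{KK}+2v_{K\eta}\dot v_{K\eta}L_\eta\Big]. \tag{25}
$$

For the scattering state it gives $\delta_\pi=-\arg\mathcal D$ and $B=-\sqrt{2k}\,v_{K\pi}/|\mathcal D|$, where $\mathcal D=1-v_{K\pi}^2L_K(L_0+ik)$. Substitution in Eq. (12) yields the closed expression

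$$
\Gamma=\frac{2kC_K^2}{|\mathcal D|^2}\Big[\frac{\mu_K}{2\gamma}v_{K\pi}(\Delta+\Delta_C)+\varepsilon\,v_{K\eta}L_K\,(1-v_{K\pi}^2L_KL_\eta)\Big]^2 . \tag{26}
$$

## III. Results

All numbers below follow by substitution in the formulas of Sec. II. We use, in MeV, $m_K=495.64$, $\delta m_K=3.93$, $m_\eta=547.86$ and $m_\pi=134.98$. The $\rho$, $\phi$, $J/\psi$ and $\Upsilon$ masses are 775, 1019, 3097 and 9460 MeV [1]. The remaining inputs are in Table I.

We begin with photon exchange. Equations (4) and (22) give

$$
\frac{\mathcal A_{\rm II}}{\mathcal A_{\rm I}}=\frac{2.75}{4.89}=0.56\quad(B_{s0}^*),\qquad \frac{\mathcal A_{\rm II}}{\mathcal A_{\rm I}}=\frac{-0.41}{9.08}=-0.05\quad(D_{s0}^*). \tag{27}
$$

Neglecting the photon is harmless for charm but not for bottom.

The measured masses test the sign and size of this effect. When the two mesons overlap, the $q\bar q$ pair is neutral and has no electrostatic interaction with the heavy quark. The sum $\delta M_H+\delta m_K+V_C(0)$ should therefore be nearly independent of the heavy flavor. We find

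$$
8.75-1.00=7.75\ {\rm MeV}\quad(c),\qquad 4.24+3.76=8.00\ {\rm MeV}\quad(b). \tag{28}
$$

The threshold splittings alone differ by a factor of two, while the sums agree to about 3%. A calculation with physical masses and no photon exchange keeps the interaction of $Q$ with $\bar q$ and drops its compensating interaction with $q$.

Tables II and III give the results of Eq. (26). We vary $F$ from $F_\pi=92.4$ MeV to $F_K=110$ MeV to indicate the model dependence. Without mechanism II, the ranges are 90–177 keV for charm and 48–90 keV for bottom. They contain the next-to-leading-order results of Refs. [8–10] quoted in Sec. I and the molecular result of Ref. [11]. In particular, for $F=F_\pi$ we find 90 keV and $Z_K=0.61$ for $B_{s0}^*$, close to $82.5^{+12.3}_{-10.3}$ keV and $0.595\pm0.020$ in Ref. [10].

With mechanism II we obtain

$$
\Gamma(D_{s0}^*\to D_s\pi^0)=85\text{–}167\ {\rm keV},\qquad \Gamma(B_{s0}^*\to B_s\pi^0)=71\text{–}140\ {\rm keV}. \tag{29}
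$$

The absolute widths vary by a factor of two, but two ratios are stable. Photon exchange multiplies the bottom width by 1.47–1.56. For both values of $F$,

$$
\frac{\Gamma(B_{s0}^*\to B_s\pi^0)}{\Gamma(D_{s0}^*\to D_s\pi^0)}\simeq0.84, \tag{30}
$$

compared with 0.51–0.54 without it.

The contact limit may overestimate $\Delta_C$. If $\Delta_C$ were smaller by a quarter, the enhancement would still be 1.35–1.41. Local isospin-breaking terms, such as those of Ref. [7], belong to $\mathcal A_{\rm IV}$ and are not included in Eqs. (29) and (30).

Adding our $\mathcal A_{\rm II}$ for $F=F_\pi$ to the amplitude of Ref. [10] would move its width from 82.5 to about 130 keV, a shift of four times the quoted parametric error. This last figure is an estimate, since it assumes that the isovector amplitudes of the two calculations are similar.

We turn to the bound (20), which does not use the chiral model. We take $R=1$ fm and $w=5$ MeV. These values are physical estimates. For comparison, Eq. (28) corresponds to $w\simeq4$ MeV for a compact four-quark state, and the $\pi$–$\eta$ mixing energy $U_{\pi\eta}/(2\sqrt{\mu_\pi\mu_\eta})$ is about 5 MeV. At this radius $W\simeq4.5$ MeV for charm and 3.0 MeV for bottom.

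Using $|\sin2\theta|\le1$, the second term of Eq. (15) contributes at most 0.32 and 0.35 MeV to the two widths. Equation (18) contributes at most 0.28 and 0.34 MeV. With $\sigma=100\ {\rm MeV}\times\dot\delta_\pi$, the phase change in radians per 100 MeV, we obtain

$$
\begin{aligned}
\Gamma(D_{s0}^*\to D_s\pi^0)&\le(0.60+0.50\,\sigma)\ {\rm MeV},\\
\Gamma(B_{s0}^*\to B_s\pi^0)&\le(0.69+0.50\,\sigma)\ {\rm MeV}.
\end{aligned}\tag{31}
$$

The slope $\sigma$ can be computed in isospin-symmetric lattice QCD. Both widths are below 1 MeV if $\sigma\le0.6$, and the model (23) with $F=F_\pi$ has $\sigma\simeq0.5$. An isovector Breit–Wigner resonance of width 96 MeV located exactly at $M_X$ has $\sigma=2.1$. Even then the bounds are 1.7 and 1.8 MeV, below the experimental limits of 3.8 and 9.8 MeV.

We next consider the relation between width and size. For a molecule with $Z_K=1$, Eq. (17) gives $\Gamma=W^2\tau_K$. For a compact tetraquark, $Z_{\rm in}\simeq1$, and $h_1$ turns the isosinglet into its isotriplet partner with matrix element $w$. If that partner, of mass $M_1$ and width $\Gamma_1$, dominates $\hat\chi$, then Eq. (16) is saturated:

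$$
\Gamma=w^2\tau_{\rm in}\simeq\frac{w^2\,\Gamma_1}{(M_X-M_1)^2+\Gamma_1^2/4}. \tag{32}
$$

This recovers the familiar two-level mixing formula (compare Ref. [12]). In both pictures the width is the square of an energy of a few MeV times an isovector dwell time.

Equation (32) also fixes the angle left free in Ref. [3], where the mixing contribution is $\sin^2\!\delta\;\Gamma_1$. Table IV of that paper implies $\Gamma_1=142$ MeV at $\Lambda=1$ GeV and 37.5 MeV at $\Lambda=1.5$ GeV. For additive quark masses, $w=m_d-m_u$, which is 2.5 MeV there. The choice $\sin\delta=0.012$ then requires $|M_1-M_X|\simeq200$ MeV.

For a degenerate partner, Eq. (32) gives 0.18 and 0.67 MeV at these two values of $\Lambda$, instead of 20.5 and 5.4 keV. The more compact state is then the broader one. The decrease with $\Lambda$ found in Ref. [3] relies on holding $\delta$ fixed.

A nearly degenerate isovector state may exist. One description of the LHCb data on $D_{s1}(2460)\to D_s\pi\pi$ contains a $T_{c\bar s}$ with mass 2327 MeV and width $96\pm16^{+170}_{-23}$ MeV [21]. In the scattering-length approximation, $f=1/(\gamma-\gamma_T)$, where $\gamma_T=(193+93i)$ MeV is the value of $\gamma$ at the central pole position. This gives ${\rm Im}f=2.1$ fm at $M_X$. For $R\to0$, Eqs. (8) and (17) then give $(\mathcal A_{\rm I}+\mathcal A_{\rm II})^2=0.80\,Z_K$ MeV.

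Taking $Z_K=0.67$, $Z_\eta=0.14$, $\mathcal A_{\rm IV}=0$ and either sign of $\mathcal A_{\rm III}$, we estimate $\Gamma(D_{s0}^*)=0.3$–$0.9$ MeV. The measured ratio $\Gamma(D_s^*\gamma)/\Gamma(D_s\pi^0)=(7.14\pm0.70\pm0.23)\%$ [22] would then require a radiative width of 20–60 keV. Molecular calculations give a few keV or less [5,9]. An absolute determination of either width would thus test this pole. A model connection between the two states was made earlier in Ref. [23].

## IV. Summary and conclusions

We have expressed the isospin-violating widths of $D_{s0}^*$ and $B_{s0}^*$ through on-shell quantities and a single core term, whose exact range is set by the isovector dwell time. The bounds (19) and (20) follow from assumptions (2) and (3), which we have not derived from QCD. Their numerical form (31) also uses estimates of $R$ and $w$. The width reflects the isovector $H_s\pi$ interaction as much as the structure of the decaying state, and it cannot by itself separate a compact tetraquark from a molecule.

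Photon exchange must be included for $B_{s0}^*(5700)$. Its sign relative to the threshold splitting is independent of the strong dynamics. In the chiral contact model it increases the width by about one half and brings it close to the charm width. Existing calculations with contact interactions can include it approximately by replacing $\Delta$ with $\Delta+\Delta_C$ in their loop functions.

**TABLE I.** Masses, kinematic quantities and splittings in MeV. The value of $\Delta_C$ is for $R\to0$.

| | $M_X$ | $M_H$ | $M_{H_s}$ | $\delta M_H$ | $\gamma$ | $\kappa$ | $k$ | $\mu_K$ | $\mu_\eta$ | $\mu_\pi$ | $\Delta$ | $\Delta_C$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $D_{s0}^*$ | 2317.8 | 1867.25 | 1968.35 | 4.82 | 185.2 | 386.9 | 297.9 | 368.6 | 323.0 | 280.9 | 9.08 | −0.41 |
| $B_{s0}^*$ | 5698.9 | 5279.57 | 5366.93 | 0.31 | 254.3 | 422.6 | 294.4 | 393.7 | 327.3 | 305.5 | 4.89 | 2.75 |

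**TABLE II.** Quantities entering Eq. (26). The $v_{ab}$ are in GeV$^{-1}$, and $L_K$ and $C_K^2$ are in GeV.

| | $F$ [MeV] | $v_{KK}$ | $v_{K\eta}$ | $v_{K\pi}$ | $L_K$ | $C_K^2$ | $\lvert\mathcal D\rvert$ | $Z_K$ | $Z_\eta$ |
|---|---|---|---|---|---|---|---|---|---|
| $D_{s0}^*$ | 92.4 | −3.366 | 2.635 | 1.550 | 0.2635 | 0.337 | 0.741 | 0.67 | 0.14 |
| $D_{s0}^*$ | 110 | −2.375 | 1.859 | 1.093 | 0.3474 | 0.318 | 0.789 | 0.63 | 0.11 |
| $B_{s0}^*$ | 92.4 | −3.617 | 2.826 | 1.636 | 0.2391 | 0.396 | 0.710 | 0.61 | 0.14 |
| $B_{s0}^*$ | 110 | −2.552 | 1.994 | 1.154 | 0.3178 | 0.366 | 0.768 | 0.57 | 0.11 |

**TABLE III.** Amplitudes of mechanisms I–III in keV$^{1/2}$, with a common sign removed, and widths in keV.

| | $F$ [MeV] | I | II | III | $\Gamma$ without II | $\Gamma$ full |
|---|---|---|---|---|---|---|
| $D_{s0}^*$ | 92.4 | 8.48 | −0.38 | 4.85 | 177 | 167 |
| $D_{s0}^*$ | 110 | 5.45 | −0.25 | 4.02 | 90 | 85 |
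| $B_{s0}^*$ | 92.4 | 4.21 | 2.37 | 5.27 | 90 | 140 |
| $B_{s0}^*$ | 110 | 2.64 | 1.49 | 4.31 | 48 | 71 |
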